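# Ranked enumeration of arborescences with polylogarithmic delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cheapest spanning arborescence of a directed graph can be found in near-linear time, but many applications need the next best ones too. The standard algorithm, published by Camerini, Fratta and Maffioli in 1980, takes O(km log n) time for the k best arborescences of a graph with n vertices and m arcs. To our knowledge, every later algorithm also spends Ω(m) time per answer.

We show that O((m+k) polylog(m+k)) time suffices. The algorithm is deterministic, only adds, subtracts and compares costs, and does not need to know k. Each answer is given by a record of constant size that can be expanded in O(n) time. The algorithm is built on the persistent heaps with additive offsets that Bourhis, Grez, Jachiet and Riveros designed for MSO queries on words. Five rules derive the candidate changes to an arborescence from those of its predecessor and from precomputed sets, and the heaps apply each rule to all its instances at once.

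## 1 Introduction

Arborescences are the directed counterpart of spanning trees. A cheapest one is found by the contraction algorithm of Chu and Liu [7] and Edmonds [9], which can be implemented in O(m + n log n) time [15, 21]. Often one answer is not enough. In dependency parsing, for instance, the k best arborescences under a simple score are passed to a finer model for reranking.

Camerini, Fratta and Maffioli [6] find the k best arborescences in O(km log n) time. Zmigrod, Vieira and Cotterell [22] give a simplified version that takes O(kn²) time on dense graphs. Both rerun the contraction algorithm for every answer. Neighbouring problems avoid such a cost (see the survey [11]):

- Shortest walks take constant time each after preprocessing [10].
- Undirected spanning trees take sublinear time each [12].
- On graphs of bounded treewidth, solutions of any MSO-definable problem take logarithmic time each [13].
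- Without ranking, Gawrychowski and Knapik [16] recently listed all N arborescences in O(n + m + N) time.

For ranked arborescences of general digraphs, we know of no earlier algorithm with o(m) time per answer. We give one with near-linear preprocessing and polylogarithmic delay.

Our starting point is the idea of Bourhis, Grez, Jachiet and Riveros [4]. They keep a large set of partial answers in a persistent heap, so that in constant time the whole set can be shared, shifted in cost, annotated and merged into another. On words, an automaton says which heaps to combine. For arborescences, two obstacles stand in the way. Acyclicity is a global constraint, and passing from one good answer to the next may change Ω(n) arcs.

We describe each arborescence by its *stem*, the least subtree at the root of which it is the cheapest completion. The stem of the k-th answer may be long, but it has only O(log k) leaves. This lets us treat individually every candidate change that is cheap enough to matter. All other candidates stay inside shared heaps.

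Several other ingredients are borrowed. Exchanging the arc that leaves a contracted set is the basic step of [6]. Persistent heaps were used for k-best problems by Eppstein [10]. Canonical predecessors come from reverse search [2], and applying rules in order of cost comes from Knuth [18]. Combining two changes to the same solution resembles candidate generation for frequent itemsets [1].

**Contributions.** **(i)** We show that the k-th best arborescence results from only O(log k) of the exchanges that we call swaps. **(ii)** We give five rules that generate all swaps. **(iii)** We implement the rules with persistent heaps, and obtain O(m log⁶ m) preprocessing time and O(log⁵(m+i)) delay before the i-th answer.

**Organization.** Section 2 fixes notation and recalls known tools. Section 3 states the main theorem and studies stems and swaps. Section 4 gives the algorithm, treating its data structures as a black box. Sections 5 and 6 implement them, and Section 7 concludes. Applications are in the appendix.

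## 2 Preliminaries

**Arborescences.** Let G be a directed multigraph with vertex set V, n ≥ 2 vertices, m arcs and a root r that every vertex can reach. We direct trees towards the root; reversing all arcs gives the other convention. An *arborescence* T is an acyclic set of arcs with one arc out of each vertex other than r. We write T[v] for its path from v to r.

We delete loops and arcs out of r, and then add an arc of cost zero from r to every other vertex. This makes G strongly connected and does not change its arborescences.

**Costs.** Each arc a has a cost c(a) in an ordered abelian group, such as the reals. The cost of a set of arcs is the sum of their costs. We use a unit-cost RAM on which costs are only added, subtracted and compared.

**The hierarchy.** Run the contraction algorithm until one vertex remains. In O(m log m) time this gives the following objects [9, 14, 15, 21].

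- There is a laminar family of *blocks*, which includes V and all singletons. We write C⁺ for the parent of a block C ≠ V.
- Each block C ≠ V has a *cycle arc* γ(C), with tail τ(C) ∈ C. The children of a non-singleton block number at least two and are cyclically ordered. The cycle arc of each child enters the next child.
- Each block C ≠ V has a value y_C, which is nonnegative unless C is a singleton. For every arc a = (u,x) that leaves C, the quantity

  δ(C,a) = c(a) − Σ { y_S : u ∈ S ⊆ C }

  is nonnegative, and δ(C,γ(C)) = 0.

We make these inequalities strict by adding a second, lexicographic coordinate. For y_C it is 1. For c(a) it is the number of blocks that a leaves, plus 1 if a is not a cycle arc. Then y_C > 0 for non-singleton C, and **δ(C,a) > 0 unless a = γ(C)**. Ranking by the new costs also ranks by the old ones.

Let Y(S) be the sum of y over the blocks other than V that contain S, including S itself. For a = (u,x), put ĉ(a) = c(a) − Y({u}). Then

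δ(C,a) = ĉ(a) + Y(C⁺).  (1)

Sort the arcs by ĉ, breaking ties arbitrarily, and let rank(a) be the position of a.

**Heaps of words.** We use the structure of [4], which extends the queues of [5], and call it simply a *heap*. It stores distinct words with priorities in an ordered group. The following operations take constant time:

- `Add` inserts one word.
- `Meld` unites two heaps that have no word in common.
- `IncreaseBy` adds a value to all priorities.
- `ExtendBy` appends a letter to all words.

Our words have constant length. In that case `FindMin` takes constant time. On a heap built by N of the operations above, each subsequent `DeleteMin` takes O(log N) time. No operation alters its arguments.

**Ranked enumeration.** We study the following problem.

> **Problem:** RANK-ARB
> **Input:** A digraph G with arc costs and a root r.
> **Output:** All arborescences T₁, T₂, … of G, each once, with c(T₁) ≤ c(T₂) ≤ ⋯.

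## 3 Stems and swaps

**Default trees.** For a block C and e ∈ C, the *side blocks of e in C* are the maximal blocks inside C that avoid e. They partition C∖{e}. When C is omitted it is V, and side_e(u) denotes the side block of e that contains u. Define, by induction on |C|,

D(C,e) = ⋃ { B(W) : W a side block of e in C },  B(C) = D(C,τ(C)) ∪ {γ(C)}.

If e lies in the child C′ of C, then D(C,e) consists of D(C′,e) and the sets B(W) for the other children W. Hence D(C,e) is a tree on C directed towards e. Write D_e = D(V,e), and let π(x,e) be its path from x to e.

A block C is *default* in a tree T if B(C) ⊆ T. In that case γ(C) is the only arc of T that leaves C.

Suppose that C is default in an arborescence T. Let a = (u,x) be an arc such that u ∈ C and T[x] avoids C. Then

T⟨C,a⟩ = (T ∖ B(C)) ∪ D(C,u) ∪ {a}

is again an arborescence. This is the form in which we report answers.

**Theorem 1.** *RANK-ARB can be solved deterministically with O(m log⁶ m) preprocessing time and O(log⁵(m+i)) delay before the i-th answer. The first answer is D_r. Each later answer T_i is reported by its cost and a triple (j,C,a) with j < i and T_i = T_j⟨C,a⟩. The arcs of any reported answer can be listed in O(n) time.*

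We first describe the paths of default trees.

**Lemma 2.** *Let S be a non-singleton block.*

*(a) The arcs of D_e with tail in S form D(S,e′) for some e′ ∈ S, together with one arc from e′ that leaves S if e ∉ S. Call the child containing e′ the* exit child *of S in D_e. All other children are default in D_e.*

*(b) Each vertex x has an* entry child *in S such that, for every e, the path π(x,e) either avoids S or visits exactly the children in the cyclic range from the entry child to the exit child.*

*(c) If e, f ∈ S, then π(x,e) and π(x,f) agree until they reach S, and stay in S afterwards.*

*Proof.* Part (a) follows by unfolding the definition. For (c), the side blocks of e and of f outside S are the same.

For (b), call a simple path *tidy* if it consists of cycle arcs and meets each block in a contiguous subpath. By (a), π(x,e) is tidy, and so are its subpaths.

A tidy path is determined by its ends. Indeed, it lies in the smallest block containing both ends, and it follows the cycle arcs of that block's children from the child of one end to the child of the other. Inside each child it is a tidy path with known ends, so induction applies.

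Thus, if π(x,e) first meets S at z, its prefix up to z is π(x,z). By (c), z does not depend on e. Take the child containing z as the entry child and apply (a). ∎

**Completions.** A *subtree* F is a tree in G that contains r and is directed towards r. A *leaf* of F is a vertex other than r that no arc of F enters. A block is *F-free* if it contains no vertex of F. The *completion* of F is

comp(F) = F ∪ ⋃ { B(W) : W a maximal F-free block }.

**Lemma 3.** *(a) comp(F) is an arborescence. If the path from v first meets F at f, then up to f it equals π(v,f), and every maximal F-free block on it is a side block of f.*

*(b) comp(F) is the unique cheapest arborescence containing F.*

*(c) c(T⟨C,a⟩) = c(T) + δ(C,a).*

*Proof.* (a) Follow arcs from v, and let W₁, W₂, … be the maximal F-free blocks visited. Each W_i⁺ meets F and contains the head of γ(W_i). Hence W_{i+1}⁺ ⊆ W_i⁺, and in case of equality W_{i+1} is the next sibling of W_i. Some sibling meets F, so the walk cannot circle forever. It therefore reaches a vertex f of F, which lies in every W_i⁺. So each W_i is a side block of f, and B(W_i) ⊆ D_f.

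(b) Let W be a block avoiding r, and let X be the arcs of some arborescence that have their tail in W. For a ∈ X, let C_a be the largest block inside W, possibly W itself, that a leaves. Then

c(X) = Σ_{a∈X} δ(C_a,a) + Σ_{S⊆W} y_S · (number of arcs of X leaving S).  (2)

Singletons are left exactly once, and other blocks at least once. Hence c(X) ≥ Σ_{S⊆W} y_S. Equality holds exactly when every block is left once and a = γ(C_a) for all a ∈ X.

The set B(W) satisfies these conditions, and they determine X from the top down. The block W is left by γ(W). A child is left by the arc leaving its parent if it contains that arc's tail, and by its own cycle arc otherwise. Applying this to each maximal F-free block proves (b).

(c) Apply (2) with W = C to B(C) and to D(C,u) ∪ {a}. ∎

**Stems.** Say that F *generates* T if comp(F) = T. By Lemma 3(b), every subtree between a generator of T and T itself also generates T. A leaf u of F is *redundant* if its arc is γ(C) for a block C that contains no other vertex of F.

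**Lemma 4.** *(a) comp(F−u) = comp(F) if and only if the leaf u is redundant.*

*(b) Every arborescence T has a least generator, its* stem *st(T). The stem contains every non-redundant leaf of every generator of T. It is the only generator without redundant leaves.*

*Proof.* (a) The arc of u in comp(F−u) is the cycle arc of an (F−u)-free block. So equality implies that u is redundant. Conversely, let u be redundant with arc γ(C). The head of this arc lies in C⁺ and in F−u, so C is a maximal (F−u)-free block. Hence F ⊆ comp(F−u), which gives equality.

(b) T generates itself. Let F₁ and F₂ generate T, and let W be a maximal (F₁∩F₂)-free block. If W meets F_i, then every arc of T leaving W has its tail in F_i. This is because the arc of any other vertex of W stays in the parent of its maximal F_i-free block, and that parent is contained in W.

Some arc of T leaves W, so W cannot meet both F₁ and F₂. It is therefore a maximal free block for one of them, and B(W) ⊆ T. Thus F₁∩F₂ generates T, and a least generator exists.

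If a leaf u of a generator F lies outside st(T), then F−u generates T, so u is redundant. Every generator other than st(T) has such a leaf. By (a), st(T) has no redundant leaf. ∎

**Lemma 5.** *If fewer than i arborescences are strictly cheaper than T, then st(T) has at most 3 log₂ i leaves.*

*Proof.* Let F = st(T). For each leaf u whose arc is a cycle arc γ(C), choose a vertex w(u) ≠ u of F in C. The graph with edges {u,w(u)} has at most one cycle per component, so it is 3-colourable. Hence some set Z, containing at least a third of the leaves, never contains both u and w(u).

Let X ⊆ Z. The arborescence comp(F−X) contains the F-arcs of the leaves in Z∖X. It contains the F-arc of no u ∈ X, because that arc is either not a cycle arc or the cycle arc of a block that meets F−X at w(u). So we obtain 2^{|Z|} distinct arborescences. By Lemma 3(b), all of them except T are strictly cheaper than T. ∎

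**Swaps.** A *swap* is a triple (T,C,a), with a = (u,x), such that:

- C is default in T and is st(T)-free;
- u ∈ C and a ≠ γ(C);
- T[x] avoids C.

Note that a ∉ T. The *result* of the swap is T⟨C,a⟩. Its *cost* is the cost of its result, which exceeds c(T).

We use the following observation several times.

> (∗) Let F generate T, let C be a maximal F-free block, and let a = (u,x) ≠ γ(C) go from C to F. Then (T,C,a) is a swap, F+a generates its result, and u is a non-redundant leaf of F+a.

Indeed, adding a to F replaces C by the side blocks of u in C, and changes no other maximal free block. The result differs from T, so Lemma 4(a) applies.

**Lemma 6.** *Fix T and a = (u,x), and suppose that some swap (T,C,a) exists. Put F° = st(T) ∪ T[x].*

*(a) The blocks of such swaps form a chain. The largest is the maximal F°-free block containing u; call its swap the* top swap. *The block following C in the chain is side_{τ(C)}(u), and there is none if u = τ(C). Costs strictly increase down the chain.*

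*(b) The result of the top swap has stem F°+a. Its leaves are u and the leaves of st(T) that are not on T[x].*

*Proof.* (a) All these blocks contain u and are F°-free. By (∗), the maximal such block gives a swap.

If u ≠ τ(C), then side_{τ(C)}(u) is default in T, and it inherits the other conditions from C. A default block C′ ⊊ C cannot contain τ(C), since γ(C) would leave it. So there is no swap in between, and none below C when u = τ(C). Costs increase by (1), since y_C > 0.

(b) Non-redundant leaves stay non-redundant when the subtree grows. Now apply (∗) and Lemma 4(b). ∎

**Lemma 7.** *Let T′ ≠ D_r be an arborescence.*

*(a) If (T,C,a) is a swap with result T′, then the tail of a is a leaf of st(T′), and this leaf determines the swap.*

*(b) The leaf of st(T′) whose arc has least rank comes from a top swap. We call it the* canonical swap *of T′.*

*Proof.* (a) Let a = (u,x), and let p be the head of γ(C). The subtree F = st(T) ∪ T[x] ∪ T[p] generates T, avoids C and meets C⁺. By (∗) and Lemma 4(b), u belongs to st(T′) ⊆ F+a, so it is a leaf of st(T′).

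In T′, every vertex of C reaches u, but p ∈ C⁺ does not. So T′ and u determine C, and putting B(C) back gives T.

(b) Let u be that leaf, with arc a = (u,x). Put F = st(T′)−u and T = comp(F), and let C be the maximal F-free block containing u. Since u is not redundant, a ≠ γ(C). By (∗), (T,C,a) is a swap with result T′.

Suppose that another leaf u′ of st(T′) is redundant in F, with arc γ(C′). It is not redundant in st(T′), so the vertices of st(T′) in C′ are exactly u and u′. As u′ is a leaf, x ≠ u′, and so a leaves C′. Then δ(C′,a) > 0, and (1) gives ĉ(γ(C′)) < ĉ(a). This contradicts the choice of u.

Hence st(T) contains all the other leaves of st(T′). It follows that F = st(T) ∪ T[x], so the swap is a top swap. ∎

**Example 8.** Take arcs (p,q) and (q,p) of cost 0, (p,r) of cost 5, and (q,r) of cost 6. Then {p,q} is a block with cycle arc (p,r), and T₁ costs 5. The swap (T₁,{p,q},(q,r)) gives T₂, of cost 6. The arborescence of cost 11 has a stem with two leaves. It results from the swap (T₁,{q},(q,r)) and from the canonical swap (T₂,{p},(p,r)).

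## 4 Ranked enumeration algorithm

We enumerate all swaps in order of cost and report the results of the canonical ones. By Lemmas 5 and 7, the other swaps add only a logarithmic factor. The difficulty is to generate swaps without inspecting arcs that would close a cycle.

**The rules.** We need two families of sets that depend only on G and the hierarchy. Throughout, b = (v,z) is an arc and W is a block containing v.

- For e ∈ C, the set In(C,e) consists of the pairs (W,b) such that W ⊊ C, b ≠ γ(W), and W is outside the cyclic range of children of W⁺ from the entry child of z to the exit child in D_e.
- For a side block C of g, the set Back(C,g) consists of the pairs (W,b) such that W ≠ C is a side block of g that meets π(τ(C),g), and π(z,g) meets C.

By Lemma 2, if (W,b) ∈ In(C,e), then W is default in D_e and avoids π(z,e).

Let s = (T,C,a) be a canonical swap, with a = (u,x) and result T′. Put F° = st(T) ∪ T[x], so that st(T′) = F°+a. Let g be the first vertex of F° on T[τ(C)]. By Lemma 3(a), C is a side block of g. The rules are as follows.

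| Rule | Premises | Condition | Conclusion |
|---|---|---|---|
| Lower | a swap (U,W,b) | v ≠ τ(W) | (U, side_{τ(W)}(v), b) |
| Carry | s and a swap (T,W,b) | W avoids C and T[x] | (T′,W,b) |
| Split | s and a swap (T,C,b), or s alone with b = γ(C) | v ≠ u | (T′, side_u(v), b) |
| Inside | s | (W,b) ∈ In(C,u) | (T′,W,b) |
| Back | s | (W,b) ∈ Back(C,g) | (T′,W,b) |

To start, Inside is also applied without a premise, with T′ = D_r, C = V and u = r.

**Lemma 9.** *(a) Every conclusion is a swap, and it costs strictly more than each of its premises.*

*(b) Every swap is the conclusion of at least one and at most five rule instances.*

*(c) If Inside or Back derives (T′,W,b) from s, and T[z] avoids C, then Lower, Carry or Split derives it too.*

*Proof.* If T[z] avoids C, then T′[z] = T[z]. Otherwise T′[z] follows T[z] into C, goes to u within C, and then stays in F°. In that case its part up to u is π(z,u), by Lemma 3(a).

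*Parts (a) and (c).* Lower is covered by Lemma 6.

In Carry, W remains default and avoids T[z], C and F°. So it avoids T′[z] and st(T′).

In Split, side_u(v) is default in T′ and st(T′)-free. The path T′[z] = T[z] avoids C. Since b leaves C, it is not the cycle arc of side_u(v).

In Inside, W ⊊ C is default in T′ and avoids π(z,u). So it avoids st(T′) and, in both cases above, T′[z]. The initial application is valid because D_r[z] = π(z,r). If T[z] avoids C, then Split derives (T′,side_u(v),b). Our swap is either this one or lies below it in the chain of Lemma 6, in which case Lower derives it.

In Back, W is a side block of g on the path from τ(C) to g. By Lemma 3(a), it is a maximal F°-free block. So it is default in T and T′, and st(T′)-free. The path π(z,g) meets C and later W, so b ≠ γ(W).

If T[z] meets W, then it first meets F° at g. It therefore begins with π(z,g) and meets C before W. Hence T′[z] always avoids W. Moreover, if T[z] avoids C, then it avoids W. In that case (T,W,b) is a swap and Carry applies.

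The cost claims follow from Lemma 3(c), from (1), and from the positivity of δ on swaps.

*Part (b).* Each T′ has at most one canonical swap, so each rule derives a given swap at most once. Lower derives every swap that is not a top swap.

Let (T′,W,b) be a top swap. It suffices to derive a swap (T′,W′,b) with W′ ⊇ W. Suppose first that T′ ≠ D_r, and let s be its canonical swap. Since u ∉ W, either W avoids C or W ⊊ C. There are four cases.

1. *W avoids C and T[z].* Then (T,W,b) is a swap. Also W avoids T[x] ⊆ st(T′), so Carry applies.
2. *W avoids C and meets T[z].* Since T′[z] avoids W, the path T[z] meets C before W. It therefore begins with π(z,g). The maximal F°-free block W′ ⊇ W is a side block of g that meets π(τ(C),g). So Back applies to (W′,b).
3. *W ⊊ C and T[z] avoids C.* Either b = γ(C) or (T,C,b) is a swap, so Split applies.
4. *W ⊊ C and T[z] meets C.* Then W avoids π(z,u). Let W′ ⊇ W be the largest block that does so. It avoids u, so W′ ⊊ C. Its parent meets π(z,u), so by Lemma 2(b) W′ is outside the range from the entry child to the exit child. Thus W′ is default in T′, and b ≠ γ(W′) because b ∉ T′. So Inside applies to (W′,b).

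For T′ = D_r, the argument of case 4 applies with C = V and u = r. ∎

**Anchors.** The algorithm stores neither arborescences nor stems. For each answer T it stores only its cost, its canonical swap and the arcs of the leaves of its stem.

The *anchor* of a vertex w in T is the first vertex of st(T) on T[w]. With a swap (T,W,b) we store the anchors of τ(W) and of the head z of b.

Number the vertices from 1 to n. Let I_e(w) ⊆ [1,2n] be the interval of w in a parenthesis encoding of D_e, and let pos_e(w) be its left end. If w has anchor f in T, put

I_T(w) = 2nf + I_f(w),  pos_T(w) = 2nf + pos_f(w).

If W is default in T and st(T)-free, then Lemma 3(a) gives

T[w] meets W ⇔ pos_T(w) ∈ I_T(τ(W)).  (3)

Anchors are easy to update along s. Let w have anchor f in T. The first vertex of F° on T[w] is the lowest common ancestor of w and x in D_f if x also has anchor f. Otherwise it is f. In particular, this computes g. This vertex is the anchor of w in T′, unless T[w] meets C, in which case the anchor is u.

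Each rule supplies anchors for its conclusion.

- Lower keeps both anchors.
- Carry updates both.
- Split gives the block the anchor u and updates the anchor of z. For b = γ(C), the anchor of z is g.
- Inside gives the block the anchor u, and Back gives it the anchor g. Both *guess* that z has anchor u.

The guess is right in the initial application and whenever T[z] meets C. Otherwise, Lemma 9(c) provides another derivation, to which we give precedence.

**The data structures.** The *priority* of a rule instance with conclusion (U,W,b) is the lexicographically ordered triple

( c(U) + δ(W,b), rank(b), flag ).

The flag is 1 for Inside and Back, and 0 otherwise. The next two sections prove the following statement.

**Proposition 10.** *After O(m log⁶ m) preprocessing time, these operations are available.*

*(a) I_e(w), side_e(w) and lowest common ancestors in D_e can be computed in O(log² m) time.*

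*(b) A heap with one word for each pair (W,b) of In(C,e), or of Back(C,g), with priority (δ(W,b), rank(b), 1), can be obtained in O(log⁵ m) time.*

*(c) Swaps, given with their anchors, can be* registered *one at a time. The N-th registration takes O(log³(m+N)) time. It returns a heap of all two-premise instances of Carry and Split that combine this swap with an earlier one.*

**The algorithm.** We keep an ordinary priority queue Q whose elements are nonempty heaps, keyed by their least priorities. To extract a word, we take the first heap, apply `DeleteMin`, and put the remainder back. Before a heap enters Q, `ExtendBy` attaches the name of the rule and any premise common to all its words. Each word therefore identifies a rule instance.

```
Algorithm 1: enumeration phase

 1  report D_r
 2  insert the heap of In(V,r), increased by c(D_r), into Q
 3  while Q is not empty:
 4      extract a least word; let s = (T,C,a) be its conclusion, a = (u,x)
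 5      if s is already recorded: continue
 6      record s, with the anchors supplied by this instance
 7      if s is the first recorded swap with this T and a, and rank(a) is
           less than the rank of the arc of each leaf of st(T)
           other than the anchor of x:
 8          mark s canonical; report its result T'
 9          store c(T') and the leaf arcs of st(T')
10          insert the heaps of In(C,u) and Back(C,g), increased by c(T')
11          insert the instance of Split with b = γ(C), if there is one
12      insert the instance of Lower with premise s, if there is one
13      register s and insert the heap returned
```

*Proof of Theorem 1.* We claim that every swap is recorded, in order of cost and then of rank, with correct anchors, and is marked exactly when it is canonical. We use induction on the cost.

Suppose that the claim holds below some cost, and that all words of smaller cost have been extracted. By Lemma 9(a), the premises of every instance of the present cost have been recorded. So all these instances are in Q, and processing them inserts only more expensive ones. By Lemma 9(b), their conclusions are exactly the swaps of this cost.

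The first instance extracted for a swap supplies correct anchors. Indeed, by Lemma 9(c), a wrong guess is preceded by an instance with flag 0.

By Lemma 6(a), the first recorded swap with given T and a is the top swap. The only leaf of st(T) that can lie on T[x] is the anchor of x. By Lemmas 6(b) and 7, line 7 therefore accepts exactly the canonical swaps. This proves the claim. As D_r is the cheapest arborescence by Lemma 3(b), all arborescences are reported once and in order.

For the running time, note that a canonical swap has the least rank among the swaps with the same result. So the result of every processed swap has already been reported. While at most i answers have been reported, Lemmas 5 and 7 bound the number of recorded swaps by 3i log₂ i. At most five words are extracted per swap.

Each swap costs O(log³(m+i)) time, and each answer costs a further O(log⁵ m). Thus the i-th answer, or the fact that it does not exist, is found within K·i·log⁵(m+i) steps for some constant K. Holding each answer in a buffer until that step gives the stated delay.

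To expand an answer, follow its triples back to D_r and label each block C on the way with its arc a. There are fewer than n triples, because each one enlarges the stem. Then traverse the hierarchy from the pair (V,r). At a pair (S,e), treat each child W as follows.

- If e ∈ W, visit (W,e).
- Otherwise print the label of W, or γ(W) if it has none. Then visit (W,e′), where e′ is the tail of the printed arc.

This takes O(n) time, and with no labels it prints D_r. Suppose that it prints T, and that we add the label of a canonical swap (T,C,a). Every previously labelled block meets st(T), so none lies inside C. The only arc of T leaving C is γ(C), which does not leave C⁺. So C falls under the second case, and the new label replaces exactly B(C) by D(C,u) ∪ {a}. ∎

## 5 The implementation of the heaps

We now prove parts (b) and (c) of Proposition 10. We use part (a) and the following lemma, both proved in Section 6.

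**Lemma 11.** *In O(n) time, one can assign positions θ(e) on a cycle of length O(n) to the vertices, with the following property. For any cyclic range of children of a block, the exit child in D_e lies in that range exactly when θ(e) lies in a certain cyclic interval. This interval can be found in constant time.*

**Tables.** A *table* of dimension d stores heaps under keys. A key is a tag together with d intervals of integers of magnitude m^{O(1)}. Queries have the same form. In each coordinate, either all keys or all queries use single points. A query returns the meld of the stored heaps whose keys have the same tag and intersect the query in every coordinate.

We implement tables in the manner of range trees [3]. In each coordinate, the interval side splits its interval into O(log m) disjoint dyadic intervals. The point side lists the O(log m) dyadic intervals containing its point. Taking products gives O(log^d m) *cells*.

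A dictionary holds one heap per tag and nonempty cell. An insertion melds its heap into all its cells, and a query melds the heaps of its cells. A key and a query share exactly one cell if they match, and none otherwise. After N insertions, each operation takes O(log^d m · log(m+N)) time. Because the heaps are persistent, this does not depend on how many words they contain.

**Heavy paths.** Call one largest child of each non-singleton block *heavy* and the others *light* [20]. This splits the hierarchy into heavy paths. A heavy path h runs from a block top(h) down to a single vertex core(h). Say that h is *above* v if v ∈ top(h). There are O(log n) heavy paths above each vertex.

For h above v, let low_h(v) be the smallest block on h that contains v. Let L_h(v) be its child containing v, which is light. For v = core(h), put L_h(v) = {v}.

Number the vertices so that blocks are intervals, with the children in cyclic order and the heavy child last. Number the arcs in the order of their tails.

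Let S lie on h and have children C₁, …, C_q in this order, and let e = core(h). By Lemma 2, for j < q the entry child of z is among C₁, …, C_j exactly when pos_e(z) ∈ I_e(τ(C_j)). These intervals are nested. Therefore:

> (†) The entry child of z lies in a given cyclic range exactly when pos_{core(h)}(z) lies in a union of O(1) disjoint intervals. The entry child itself can be found by binary search in O(log³ m) time.

**Two tables of arcs.** For each arc b = (v,z), we store the one-letter word b as follows.

- Table P has an entry for each h above v. Its tag is h. Its coordinates are the number of b and pos_{core(h)}(z). Its priority is (ĉ(b), rank(b), 1).
- Table R has an entry for each pair h, h′ above v with v ≠ core(h′). Its tag is (h,h′). It has the same two coordinates and, as a third, the interval I_{core(h′)}(τ(L_{h′}(v))). Its priority is (ĉ(b) + Y(low_{h′}(v)), rank(b), 1).

There are O(m log² m) insertions in dimension at most three, which take O(m log⁶ m) time.

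**The heap of In(C,e).** Let W and X be distinct children of a block S. The *bundle* of (W,X) consists of the arcs b ≠ γ(W) whose tail is in W and whose head has entry child X.

By (†), O(1) queries to P give the heap of a bundle. Here γ(W) is excluded by splitting the range of arc numbers. We increase this heap by Y(S) and extend it by the letter W. By (1), the priorities are now correct.

There are O(n) bundles with W heavy. We find the nonempty bundles with W light by examining each arc and each light block containing its tail. So O(m log m) bundles have to be built.

The pairs of a bundle belong to In(C,e) exactly when two conditions hold:

- S ⊆ C, that is, the preorder number of S in the hierarchy lies in the interval of C;
- the exit child of S in D_e lies in the cyclic range from X to the predecessor of W.

By Lemma 11, the second condition says that θ(e) lies in one of at most two disjoint intervals. We store the bundles in a two-dimensional table, using two tags for these two intervals. Two queries then return In(C,e). Preprocessing takes O(m log⁴ m) time, and a query takes O(log³ m).

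**The heap of Back(C,g).** Let S = C⁺ lie on the heavy path h, and put p = τ(C). Since g ∈ S, the path π(z,g) meets C exactly when the entry child of z lies in the cyclic range that starts after the child containing g and ends at C. By (†), this restricts pos_{core(h)}(z) to O(1) intervals. We impose this restriction in every query below.

It remains to cover the side blocks W ≠ C of g that meet π(p,g). This path stays in S, so the parent of such a W lies between {g} and S. For each heavy path h′ above g such that S′ = low_{h′}(g) is contained in S, we cover those W whose parent is on h′. There are two kinds.

- *The parent is S′.* These blocks form the cyclic range from the entry child of p up to, but excluding, the child containing g, with C removed. Their arcs occupy O(1) ranges of numbers. We query P with tag h and increase the result by Y(S′).
- *The parent strictly contains S′.* The side blocks of this kind are the blocks L_{h′}(v) for v ∈ (top(h′) ∩ S) ∖ (S′ ∪ C). They are also side blocks of e = core(h′). By Lemma 2(c), such a block W meets π(p,g) exactly when it meets π(p,e), that is, when pos_e(p) ∈ I_e(τ(W)). We query R with tag (h,h′).

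Each pair is obtained once, and W is recovered from b as side_g(v). The O(log m) queries take O(log⁵ m) time. This proves part (b).

**Registration.** Carry and Split pair a canonical swap s = (T,C,a), with a = (u,x) and result T′, with a swap t = (T,W,b), with b = (v,z). We divide each rule into disjoint cases with two properties:

- the condition is a table match between a key computed from s and a key computed from t;
- the priority is the sum of a part depending on s and a part depending on t.

For each case we keep one table per role. In each role that it can play, a new swap queries the table of the opposite role. It increases the resulting heap by its own part and extends it by its own name and role. It then inserts itself into the table of its own role. In this way each instance is returned exactly once, when its later premise is registered.

*Carry.* The block W must lie to the left or to the right of C in the vertex numbering. By (3), I_T(τ(W)) must lie to the left or to the right of pos_T(x). This gives four cases, each with tag T. In each of them, t supplies a point made of two endpoints, and s supplies a quadrant. The two parts of the priority are (c(T′),0,0) and (δ(W,b), rank(b), 0).

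*Split.* Here W = C and v ≠ u. By (1), the conclusion costs c(T′) + ĉ(b) + Y(Z), where Z is the smallest block containing u and v. The heavy path h of Z is the only heavy path above both vertices for which L_h(u) ≠ L_h(v). We use the tag (T,C,h) and two one-dimensional cases.

- If v lies to the right of L_h(u), then Z = low_h(u), and s supplies Y(Z).
- If u lies to the right of L_h(v), then Z = low_h(v), and t supplies Y(Z).

In both cases s also supplies c(T′), and t supplies ĉ(b) and rank(b).

A registration thus makes O(1) operations in dimension two and O(log m) operations in dimension one. This proves part (c).

## 6 Navigating the default trees

It remains to answer queries about all n trees D_e without building them separately. Define an undirected graph Γ whose nodes are the blocks, with singletons identified with vertices. For every block C ≠ V, it has an edge labelled C between the block C⁺ and the vertex τ(C).

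**Lemma 12.** *Γ is a tree. Orient it towards a vertex e. Then the edge out of a non-singleton block is labelled by its exit child in D_e. The edge out of a vertex w ≠ e is labelled by the block C for which γ(C) is the arc of w in D_e.*

*Proof.* By induction, the blocks inside any block span a connected subgraph. So Γ is connected, and it has one edge fewer than it has nodes.

Assign edges to nodes as in the statement. By Lemma 2(a), γ(C) belongs to D_e exactly when C is not an exit child. So each edge is assigned to exactly one of its ends, and each node other than e receives exactly one edge. The only such orientation of a tree is the one towards e. ∎

*Proof of Lemma 11.* Take the closed walk around Γ that traverses each edge twice and visits the edges at each non-singleton block in the cyclic order of its children. Let θ(e) be the time of the first visit to e. By Lemma 12, the exit child of S in D_e is given by the branch of Γ at S that contains e. Consecutive branches occupy consecutive parts of the walk. ∎

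*Proof of Proposition 10(a).* The block side_e(w) is found by a lowest common ancestor query in the hierarchy, followed by a binary search among children.

Two consecutive vertices of the walk have the form e = τ(C) and e′ = τ(C′) for siblings C and C′. By Lemma 12,

D_{e′} = (D_e ∖ {γ(C′)}) ∪ {γ(C)}.

We follow the walk and maintain a parenthesis encoding of the current tree. At each step, we cut out the substring of e′. We then insert the remaining string into it, just after the opening parenthesis of the head of γ(C).

The string is kept in a balanced tree with parent pointers, sizes, sums and minimum prefix sums [17, 19]. Each step takes O(1) splits and joins, hence O(log n) time. The positions of a vertex's parentheses, and lowest common ancestors, are found by read-only searches in O(log n) time.

For each memory cell, we record the sequence of values it takes during the walk [8]. A query about D_e is run on the memory as it was at time θ(e), with one binary search per read. Preprocessing takes O(n log n) time, and a query takes O(log² n). ∎

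## 7 Conclusions

The k best arborescences of a digraph can be computed in time linear in m+k up to polylogarithmic factors. Stems limit the number of swaps that must be examined, and persistent heaps represent all the others.

We have not tried to minimize the exponents, and for very small k the algorithm of [6] remains faster. It is open whether O(m log n + k log k) time is possible. Our algorithm also uses memory that grows with the number of answers, and we do not know whether this can be avoided at the same delay.

## A Applications

### A.1 Branchings

A *branching* is an acyclic set of arcs with at most one arc out of each vertex.

**Corollary 13.** *The k cheapest, or the k most expensive, branchings can be computed in implicit form in O((m+n+k) polylog(m+n+k)) time.*

*Proof.* Add a new root, and an arc of cost zero to it from every vertex. Branchings then correspond bijectively to arborescences of the same cost. For the most expensive ones, negate the costs. ∎

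### A.2 Dependency parsing

The non-projective dependency trees of a sentence of n words are the arborescences of a complete digraph on the words and an artificial root. Many annotation schemes also require exactly one word to attach to the root. Zmigrod, Vieira and Cotterell [22] solve both versions of the k-best problem in O(kn²) time.

**Corollary 14.** *With or without the root constraint, the k best dependency trees can be listed explicitly in O(n² log⁶ n + kn + k log⁵(n+k)) time.*

*Proof.* Negate the scores and apply Theorem 1 with m = O(n²). For the root constraint, put a new lexicographic coordinate in front of the cost, equal to 1 on arcs entering the root and 0 elsewhere. The trees with exactly one such arc then come first, in the required order. We stop after k trees, or earlier if a tree violates the constraint. ∎
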